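# Observability from a Single Sensor for Chemical Reaction Networks of Arbitrary Deficiency

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper proves that, in every connected reversible mass-action network without catalysts, the time course of one reaction rate determines all concentrations, up to finitely many possibilities, for almost all rate constants and initial states. In the bimolecular case one suitable concentration does the same, the only exception being the network $A+B\rightleftharpoons C+D$. This settles, for such networks, the sensor rule proposed by Liu, Slotine and Barabási. The rule is also proved for a class of irreversible networks, and is shown to fail in general by an arbitrarily large margin.

*Keywords:* observability, chemical reaction systems, sensor selection

## 1 Introduction

A basic question about any chemical process is how much of it must be measured in order to know the rest. A network may contain hundreds of species, while an experiment follows only a few.

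Chaves and Sontag [5] answered one form of this question for networks of deficiency zero with monomial outputs. They characterized detectability and constructed globally convergent observers (see [4] for recent observers for other networks). Their condition requires at least one output per conservation law, because an observer must also work when the system rests at an equilibrium.

Liu, Slotine and Barabási [14] proposed that far fewer measurements suffice to recover a typical state from its transient. Draw an edge from each reactant of a reaction to each species that the reaction changes. Their rule is to measure one species in each terminal strongly connected component of this graph. That many sensors are clearly necessary. On the evidence of rank tests [15] run on many networks, they asserted that these sensors are also sufficient, apart from rare exceptions such as isolated reversible reactions; see also [13].

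We know of no earlier proof of this rule for a general class of networks with conservation laws. Graph criteria for linear systems go back to Lin [12], but linearization at an equilibrium again requires one output per conservation law. The nonlinear criteria of Joly [11] and of Angulo, Aparicio and Moog [1] allow the vector field to be perturbed freely within its graph, whereas mass-action kinetics has only finitely many parameters. The results of [10] concern the identification of rate constants in a special family of enzymatic networks.

The main objective of this paper is to prove that one sensor suffices for connected reversible networks without catalysts, whatever their size, deficiency or number of conservation laws. Arbitrary further reactions among the same species may be present. As in [14], the conclusion is generic and leaves a finite ambiguity. Neither restriction can be removed, and we do not claim an observer in the sense of [5].

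The proof adds one reaction at a time, making its new species scarce and its rates fast. Scalings of this kind are familiar from the inheritance theory of multistationarity [3], and the space of inputs that leave no trace in the output is the zero dynamics of nonlinear control [9]. The main new point is that this space is finite-dimensional and fixed, while the signal sent by the added reaction has singularities that move with its equilibrium constant.

The paper is organized as follows:

- This section sets up the problem and the notion of observability.
- Section 2 states and proves the main result.
- Section 3 extends it to networks with irreversible reactions.
- Section 4 gives applications and counterexamples.
- An appendix contains two auxiliary lemmas.

### 1.1 The Problem

A network on species $X_1,\dots,X_n$ is a finite set of reactions $b_r\to b_r'$, where $b_r\ne b_r'$ are vectors of nonnegative integers. Put $\nu_r=b_r'-b_r$ and $x^b=x_1^{b_1}\cdots x_n^{b_n}$. We study, on $\mathbb R^n_{>0}$, the system

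$$\dot x=f(x)=\sum_r k_r\,x^{b_r}\nu_r,\qquad y=h(x).\tag{1}$$

The rate constants $k_r$ are known and the initial state is not. The $p$ coordinates of $h$ are monomials with nonnegative integer exponents, such as a concentration $x_i$ or, up to a known factor, a reaction rate $x^{b_r}$.

The species $X_i$ is a *reactant* of $b\to b'$ if $b_i>0$, is a *product* if $b_i'>0$, and is *changed* if $b_i\neq b_i'$. It is a *catalyst* if $b_i=b_i'>0$. Thus an enzymatic mechanism written in elementary steps, $S+E\rightleftharpoons C\to P+E$, has no catalyst.

A *reversible reaction* $b\rightleftharpoons b'$ is a pair of opposite reactions. It is *bimolecular* if each side has at most two molecules. It is an *exchange* if it has the form $A+B\rightleftharpoons C+D$ with four distinct species.

A *backbone* of a network is a set of its reversible reactions, none having a catalyst, that involves all species and connects them. Here two species are adjacent when they occur in a common reaction of the set. A connected reversible network without catalysts is its own backbone.

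We write $\partial_\xi$ for the derivative along a vector $\xi$, and $L_f$ for the derivative along $f$.

### 1.2 Observability

We use the rank condition of Hermann and Krener [6].

**Definition 1.1** A pair $(k,x_0)$ is *regular* if the differentials at $x_0$ of the functions $L_f^jh_i$, $j\ge0$, $1\le i\le p$, have rank $n$. System (1) is *generically observable* if some pair with $k\geq0$ and $x_0>0$ is regular.

A *variation* along the trajectory $x(t)$ from $x_0$ is a solution of $\dot\xi=Df(x(t))\xi$. Call it *hidden* if $Dh(x(t))\xi(t)\equiv0$. This last function is analytic, and its $j$th derivative at $0$ is $D(L_f^jh)(x_0)\xi(0)$. Hence $(k,x_0)$ is regular exactly when the only hidden variation is zero.

**Lemma 1.2** Suppose that (1) is generically observable.

(i) It remains so if outputs, or reactions among the same species, are added.

(ii) Outside a proper algebraic set of pairs $(k,x_0)$, every pair is regular, and only finitely many initial states produce the same output as $x_0$.

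(iii) If $p=1$ and $(k,x_0)$ is regular, then for almost all times $t_1,\dots,t_n$ in the interval of existence, the initial state is, near $x_0$, an analytic function of $y(t_1),\dots,y(t_n)$.

*Proof.* For (i), give the new reactions rate constant zero.

For (ii), the polynomial map $(k,x)\mapsto(k,h,L_fh,\dots,L_f^Nh)$ has injective differential at some point, for some $N$. So its differential is injective outside a proper algebraic set. By the theorem on the dimension of fibers, the fiber through a point is also finite outside such a set.

For (iii), the analytic functions $\partial y(t)/\partial x_{0i}$ are linearly independent. So $\det(\partial y(t_j)/\partial x_{0i})$ is a nonzero analytic function of the times, and the inverse function theorem applies. ∎

## 2 Observing a Network with One Sensor

Say that $X$ is *masked* in a backbone if there are species $C,D$ such that every backbone reaction containing $X$, $C$ or $D$ is an exchange of the form $X+B\rightleftharpoons C+D$. The main result is:

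**Theorem 1** Suppose that the network has a backbone. Then (1) is generically observable from any one of the following scalar outputs:

(a) the monomial $x^b$, where $b\neq0$ is a side of a backbone reaction;

(b) the concentration of a species that occurs in a backbone reaction having a side with at most one species;

(c) if the backbone is bimolecular, the concentration of any species that is not masked.

**Corollary 2.1** Consider a reversible bimolecular network without catalysts. The least number of concentrations from which it is generically observable equals the number of its connected components, plus the number of components that consist of a single exchange.

The proofs are given in Section 2.3.

**Example 2.2** Distributive phosphorylation at $m\ge2$ sites is the network

$$S_i+E\rightleftharpoons C_i\to S_{i+1}+E,\qquad S_{i+1}+F\rightleftharpoons D_i\to S_i+F,\qquad 0\le i<m.$$

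The binding reactions form a backbone. By (b), any one of the $3m+3$ species is a sufficient sensor.

The idea of the proof is to find a small observable subnetwork containing the sensor, and then to enlarge it.

### 2.1 An Extension Property

**Definition 2.3** A *core* is a pair $(O,\mathcal R)$, consisting of a set of species and a set of reactions of the network, such that:

- $h$ depends only on $u=(x_i)_{i\in O}$;
- all reactants of $\mathcal R$ lie in $O$, so that $\mathcal R$ defines a system $\dot u=F(u)$;
- this system, with output $h$, is generically observable.

A species of $O$ is *active* if a reaction of $\mathcal R$ changes it. A species outside $O$ is *fresh* if it is not a product of any reaction of $\mathcal R$.

By Lemma 1.2(i), it is enough to construct a core that contains all species. After scaling, each enlargement of a core will take the form

$$\dot u=F(u)+\varepsilon v\,\phi,\qquad \dot\zeta=\mu\,\phi,\qquad \dot w=G(u)+\varepsilon\tilde\mu\,\phi,\qquad y=h(u).\tag{2}$$

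Here $\phi=\phi(u,\zeta,w)$ is a scalar polynomial, and $v\neq0$, $\mu$, $\tilde\mu$ are constant vectors. The variables $w$ are absent until Section 3.

Fix positive rate constants for the core and a regular initial state $u_0$. Let $u(t)$, $0\le t\le T$, be the trajectory for $\varepsilon=0$, and put $J(t)=DF(u(t))$ and $H(t)=Dh(u(t))$. Let $\mathcal V$ be the space of analytic functions $\eta$ on $[0,T]$ for which

$$\dot\xi=J(t)\xi+v\,\dot\eta,\qquad H(t)\xi\equiv0\tag{3}$$

has a solution. This space does not depend on $\phi$, and it is finite-dimensional by Lemma A.1.

For $\varepsilon=0$ we have $\zeta(t)=\zeta_0+\mu e(t)$, where $\dot e=\phi$ and $e(0)=0$. Let $\eta_\delta(t)$ be the derivative of $e(t)$ with respect to $(\zeta_0,w_0)$ in the direction $\delta$.

**Lemma 2.4** Suppose that the solution for $\varepsilon=0$ exists on $[0,T]$, and that $\eta_\delta\notin\mathcal V$ for all $\delta\ne0$. Then (2) is regular at $(u_0,\zeta_0,w_0)$ for all small $\varepsilon>0$.

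*Proof.* Write a variation of (2) as $(\xi,\chi/\varepsilon)$, where $\xi$ corresponds to $u$ and $\chi=(\chi_\zeta,\chi_w)$ to $(\zeta,w)$. The linear system for $(\xi,\chi)$ extends continuously to $\varepsilon=0$. There it reads

$$\dot\xi=J\xi+v\,\partial_\chi\phi,\qquad \dot\chi_\zeta=\mu\,\partial_\chi\phi,\qquad\dot\chi_w=0.$$

For $\chi(0)=\delta$ we have $\partial_\chi\phi=\dot\eta_\delta$. If $H\xi\equiv0$, then $\eta_\delta\in\mathcal V$, so $\delta=0$. Regularity of $u_0$ then gives $\xi(0)=0$.

Thus the linear map from $(\xi(0),\chi(0))$ to the output variation in $C[0,T]$ is injective at $\varepsilon=0$. Its domain is finite-dimensional, so it stays injective for small $\varepsilon$. ∎

**Proposition 2.5** Let $(O,\mathcal R)$ be a core. Let $b\rightleftharpoons b'$ be a reversible reaction that changes an active species, and let $N$ be the set of its species outside $O$. Suppose that every species of $N$ is fresh and is changed by the reaction. Then adding $N$ to $O$, and both directions of the reaction to $\mathcal R$, gives a core.

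*Proof.* We may assume $N\neq\emptyset$. Let $v$ and $\mu$ be the restrictions of $b'-b$ to $O$ and $N$. Then $v\ne0$, and every $\mu_i$ is nonzero.

*Step 1: scaling.* Put $q=u^{-v}$. Along the core,

$$\frac{d}{dt}\ln q=-\sum_{r\in\mathcal R}k_r u^{b_r}\sum_{i\in O}\frac{v_i\nu_{r,i}}{u_i}.$$

This is not identically zero in $(k,u)$, because the new reaction changes an active species. By Lemma 1.2(ii), we can choose the rate constants, a regular $u_0$ and $T>0$ so that $\dot q\neq0$ on $[0,T]$. This fixes $\mathcal V$.

Write $x_N=\varepsilon\zeta$. For $\kappa,\theta>0$, give the two directions the rate constants $\kappa\theta\varepsilon^{1-|b_N|}$ and $\kappa\varepsilon^{1-|b_N'|}$, where $|\cdot|$ is the sum of the entries. Since the species of $N$ are fresh, the equations take the form (2), with

$$\phi=\kappa\,u^{b'_O}\zeta^{b_N}\,(\theta q-\zeta^\mu).$$

Choose $\zeta_0>0$ with the numbers $\zeta_{0i}/\mu_i$ distinct, and define

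$$K(s)=(\zeta_0+s\mu)^\mu,\qquad R_\delta(s)=-\frac{\sum_i\mu_i\delta_i/(\zeta_{0i}+s\mu_i)}{\sum_i\mu_i^2/(\zeta_{0i}+s\mu_i)}.\tag{4}$$

The denominator of $R_\delta$ is $K'/K$. Hence $K$ is an increasing bijection from the interval $\{s:\zeta_0+s\mu>0\}$ onto $(0,\infty)$. Put $e_*(t)=K^{-1}(\theta q(t))$.

By Lemma A.2, we can fix $\theta$ so that

$$R_\delta\circ e_*\in\mathcal V\quad\Longrightarrow\quad R_\delta\text{ is constant}.\tag{5}$$

Moving $\zeta_0$ along $\mu$ only shifts the variable $s$. So we may also assume that $e_*(0)=0$.

*Step 2: the limit $\kappa\to\infty$.* For $\varepsilon=0$ the function $e$ satisfies $\dot e=\kappa\rho(t,e)$, where $\rho(t,s)$ is a positive multiple of $\theta q(t)-K(s)$. Every sufficiently thin tube around the graph of $e_*$ is forward invariant once $\kappa$ is large. So $e\to e_*$ uniformly on $[0,T]$.

Differentiating with respect to $\zeta_0$ gives an equation

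$$\dot\eta_\delta=-\kappa\,a_\kappa(t)\big(\eta_\delta-g_{\kappa,\delta}(t)\big),\qquad\eta_\delta(0)=0.$$

Here $a_\kappa=-\partial_s\rho(t,e(t))$ converges uniformly to a positive function, and $g_{\kappa,\delta}\to R_\delta\circ e_*$ uniformly in $t$ and in unit vectors $\delta$. By variation of constants, $\eta_\delta(t)\to R_\delta(e_*(t))$ for each $t\in(0,T]$, uniformly in unit vectors $\delta$.

*Step 3: conclusion.* Suppose that, along a sequence $\kappa\to\infty$, there are unit vectors $\delta_\kappa$ with $\eta_{\delta_\kappa}\in\mathcal V$. Pass to a subsequence with $\delta_\kappa\to\delta$.

Evaluations at finitely many points of $(0,T]$ separate the elements of $\mathcal V$. So $\eta_{\delta_\kappa}$ converges in $\mathcal V$, and therefore uniformly on $[0,T]$. The limit is $R_\delta\circ e_*$, and it vanishes at $t=0$. By (5), $R_\delta\equiv0$.

The terms in the numerator in (4) have distinct poles, so $\delta=0$. This is a contradiction. Thus Lemma 2.4 applies for large $\kappa$. ∎

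### 2.2 Initial Cores

Consider one reaction $b\rightleftharpoons b'$ without a catalyst, with rate constants $k,k'>0$ and $\nu=b'-b$. Call $x_0$ *in general position* if the numbers $x_{0i}/\nu_i$ are distinct as $X_i$ ranges over the species of the reaction. For such a point, put

$$A(s)=(x_0+s\nu)^b,\qquad A_\delta(s)=A(s)\sum_i\frac{b_i\delta_i}{x_{0i}+s\nu_i},$$

and define $B$ and $B_\delta$ in the same way from $b'$. By partial fractions, $A_\delta\equiv0$ exactly when $\delta$ vanishes on the species of $b$. The same holds for $B_\delta$ and $b'$.

**Lemma 2.6** Let $x_0$ be in general position. Suppose that $kA_\delta\equiv k'B_\delta$, and that $\delta$ vanishes at some species $X$ of the reaction.

(i) If one side has at most one species, then $\delta$ vanishes on all species of the reaction.

(ii) If the reaction is an exchange, then $\delta$ vanishes on all or on none of the other three species.

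*Proof.* (i) Say that $b'$ has at most one species. If it has none, or its species is $X$, then $B_\delta\equiv0$. Otherwise $b'$ is a multiple of some $Z\neq X$, and $X$ occurs in $b$. At the value of $s$ where the concentration of $X$ vanishes, $A_\delta=0$, while the concentration of $Z$ is nonzero. So $\delta_Z=0$, and again $B_\delta\equiv0$. In all cases $A_\delta\equiv B_\delta\equiv0$.

(ii) For $X_1+X_2\rightleftharpoons X_3+X_4$ with $X=X_1$, the identity reads

$$k\,\delta_2x_1=k'(\delta_3x_4+\delta_4x_3)\tag{6}$$

on the line $x_0+\mathbb R\nu$. Any two of $x_1,x_3,x_4$ are linearly independent on this line. ∎

**Lemma 2.7** In cases (a) and (b) of Theorem 1, the reaction mentioned there, together with its species, is a core.

*Proof.* Take $x_0$ in general position and not an equilibrium. The trajectory is $x_0+s(t)\nu$ with $\dot s=kA(s)-k'B(s)$, and it covers an interval of values of $s$. A variation has the form $\delta+\eta(t)\nu$, with $\eta(0)=0$ and

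$$\dot\eta=k(A_\delta+\eta A')-k'(B_\delta+\eta B').\tag{7}$$

Suppose that it is hidden.

In case (b), the measured coordinate gives $\delta_X=0$ and $\eta\equiv0$. Then (7) and Lemma 2.6(i) give $\delta=0$.

In case (a) we have $A_\delta+\eta A'=0$, so $\eta=R(s)$ with $R=-A_\delta/A'$. Equation (7) becomes the identity of rational functions

$$(kA-k'B)R'=-k'(B_\delta+RB').\tag{8}$$

The function $R$ has no pole at a zero of $A$, since $A_\delta$ vanishes there at least to the order of $A'$. We may choose $k,k'$ in advance so that $kA-k'B\ne0$ at the remaining complex zeros of $A'$. A pole of $R$ at such a point would give the left side of (8) a pole of higher order than the right side.

So $R$ is a polynomial. It is constant because $\deg A_\delta\le\deg A'$. Hence $\eta\equiv0$, then $A_\delta\equiv B_\delta\equiv0$, and finally $\delta=0$. ∎

**Lemma 2.8** Suppose that the backbone is bimolecular, that $X_1$ is not masked, and that all backbone reactions containing $X_1$ are exchanges. Then, for the output $x_1$, there is a core consisting of two backbone reactions with linearly independent reaction vectors, together with their species.

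*Proof.* Let $r_1$ be a backbone reaction $X_1+X_2\rightleftharpoons X_3+X_4$. Since $X_1$ is not masked, some backbone reaction $r_2$ contains $X_1$, $X_3$ or $X_4$, and is not an exchange of the form $X_1+B\rightleftharpoons X_3+X_4$.

If $X_1$ occurs in $r_2$, write it on the left and put $\gamma=1$. Otherwise put $\gamma=0$. The vector $\omega=\nu_2-\gamma\nu_1$ then satisfies

$$\omega_1=0,\qquad(\omega_3,\omega_4)\neq(0,0).$$

Let $\rho_1=kx_1x_2-k'x_3x_4$ and $\rho_2$ be the net rates of the two reactions, and put $\sigma=\rho_1+\gamma\rho_2$. The vector field is

$$f=\sigma\nu_1+\rho_2\,\omega.$$

Its trajectories lie in planes $\Pi$ parallel to $\nu_1$ and $\omega$. The function $M=\partial_\omega\sigma$ is affine.

*Step 1.* For generic rate constants and generic $\Pi$:

(i) $L_fM$ is not a multiple of $M$ in the ring of polynomials on $\Pi$;

(ii) $x_1,x_3,x_4$ are linearly independent on $\Pi$;

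(iii) $\Pi$ contains a point in general position for $r_2$.

Property (iii) is clear. For (ii), the map $(x_1,x_3,x_4)$ sends $\Pi$ onto an affine plane in $\mathbb R^3$, which generically misses the origin.

Property (i) says that $L_fM$ and the products of $M$ with a basis of affine functions on $\Pi$ are linearly independent. This is a Zariski open condition. So it suffices to find real parameters and one real point with $M=0$ and $L_fM\neq0$.

If $(\omega_2,\omega_3+\omega_4)\neq(0,0)$, set the rate constants of $r_2$ to zero. Then

$$M=k\omega_2x_1-k'(\omega_3x_4+\omega_4x_3),\qquad L_fM=-\big(k\omega_2+k'(\omega_3+\omega_4)\big)\rho_1.$$

Choose $k,k'>0$ so that the constant factor is nonzero. The nondegenerate quadratic form $\rho_1$ in four variables does not vanish on the whole hyperplane $M=0$, so the desired point exists.

Otherwise $\omega_2=0$ and $\omega_4=-\omega_3\ne0$. Then $\gamma=0$, because $\nu_1+\omega$ has an entry at least $2$ and so cannot belong to an exchange. It follows that

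$$M=k'\omega_3(x_3-x_4),\qquad L_fM=2k'\omega_3^2\rho_2.$$

Take the point $(1,\dots,1)$, with unequal rate constants for $r_2$.

*Step 2.* We can also arrange that no nonzero polynomial on $\Pi$ vanishes along the trajectory.

Since $\nu_1,\nu_2$ are independent, all positive rate constants are detailed balanced. So every plane $\Pi$ that meets $\mathbb R^n_{>0}$ contains a positive point $\bar x$ with $\rho_1=\rho_2=0$ [7]. We may therefore use as parameters $\bar x$ and the one-way rates $a_1,a_2>0$ of the two reactions at $\bar x$.

The linearization on $\Pi$ is $-\sum_ja_j\nu_j\nu_j^{\mathsf T}\operatorname{diag}(\bar x)^{-1}$, and it has two negative eigenvalues $\lambda_1,\lambda_2$. The analytic function $\mathrm{trace}^2/\det$ of the parameters is not constant, since it tends to infinity as $a_2\to0$. Hence $\lambda_1/\lambda_2$ is irrational for some parameters satisfying (i)–(iii).

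By Poincaré's theorem [2], a sink with nonresonant eigenvalues is analytically linearizable. So there are local coordinates on $\Pi$ in which $\dot z_j=\lambda_jz_j$. Start from a point with $z_1z_2\ne0$. Distinct monomials in $z$ then decay at distinct exponential rates, and an analytic function that vanishes along the trajectory is zero.

*Step 3.* Let $\xi$ be a hidden variation along this trajectory. From $\xi_1\equiv0$ we get $\partial_\xi\sigma=0$. Therefore $\xi=\delta+\eta\omega$, where $\eta(0)=0$ and

$$P+\eta M=0,\qquad \dot\eta=\partial_\delta\rho_2+\eta\,\partial_\omega\rho_2,\qquad P:=\partial_\delta\sigma.$$

Eliminating $\eta$ and using Step 2, we obtain on all of $\Pi$

$$P\,L_fM-M\,L_fP=M^2\partial_\delta\rho_2-MP\,\partial_\omega\rho_2.$$

By (i), $M$ has degree one on $\Pi$ and does not divide $L_fM$. So $M$ divides the affine function $P$. Thus $\eta$ is constant, hence zero, and $\partial_\delta\rho_1=\partial_\delta\rho_2=0$ on $\Pi$.

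The first of these identities is (6). By (ii), $\delta$ vanishes on $X_1,\dots,X_4$.

Now apply Lemma 2.6 to $r_2$. Either $\delta=0$, or $r_2$ is an exchange $Y_1+Y_2\rightleftharpoons Y_3+Y_4$ with $Y_1\in\{X_1,X_3,X_4\}$ and with $\delta$ nonzero at $Y_2,Y_3,Y_4$. In the second case, $Y_3$ and $Y_4$ do not occur in $r_1$. The right side of the identity (6) for $r_2$ is then constant in the direction $\nu_1$, while its left side is not. So $\delta=0$. ∎

### 2.3 Proof of Theorem 1

A bimolecular reaction without a catalyst either is an exchange or has a side with at most one species. Hence, in each of the cases (a)–(c), Lemma 2.7 or Lemma 2.8 provides a core $(O,\mathcal R)$ in which $\mathcal R$ consists of backbone reactions and $O$ is the set of their species.

In such a core, all species of $O$ are active and all others are fresh. If $O$ is not the set of all species, some backbone reaction contains species both inside and outside $O$. Proposition 2.5 then gives a larger core of the same kind. After finitely many steps $O$ contains every species, and Lemma 1.2(i) finishes the proof. ∎

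**Proof of Corollary 2.1:** The components evolve independently, and each needs a sensor. So we may assume that the network is connected and has at least one reaction.

Suppose that $X$ is masked, with a reaction $X+B\rightleftharpoons C+D$, and that $B$ is masked too. Then this is the only reaction containing any of the four species, so it is the whole network. Every other network therefore has an unmasked species, and Theorem 1(c) applies.

For a single exchange observed through one species, (6) gives two linear equations in three unknowns. So a nonzero constant hidden variation always exists. With two measured species, a hidden variation is again constant, and it is zero by Lemma 2.6(ii). ∎

### 2.4 A Remark on Detailed Balance

Thermodynamics may confine the rate constants of a reversible network to the detailed balanced set, which can have measure zero. Theorem 1 also holds almost everywhere within that set.

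Indeed, parametrize the set by $k_r=a_r/\bar x^{b_r}$, where $\bar x>0$ and the numbers $a_r>0$ are equal on opposite reactions. The reversible reactions used in the proof have linearly independent reaction vectors, so any positive rate constants for them are detailed balanced. There is thus a regular pair at which the remaining $a_r$ are zero. The corresponding minor is a nonzero analytic function of $(a,\bar x,x_0)$, and the same holds for the finiteness conclusion of Lemma 1.2(ii), since the map used there stays generically finite over this irreducible set of parameters.

## 3 Generalization to Systems with Irreversible Reactions

Suppose now that the reversible reactions have no catalysts, and call all other reactions irreversible. Join two species if they occur in the same reversible reaction, or are reactants of the same irreversible one. The resulting connected components are the *blocks*.

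The network is *feed-forward* if the blocks can be numbered so that the products of each irreversible reaction lie in blocks lower than that of its reactants. Reactions without reactants are unrestricted. A block is *terminal* if no irreversible reaction with reactants in it has a product.

In a feed-forward network, the blocks are the strongly connected components of the graph described in the Introduction, and the terminal blocks are its terminal components.

**Theorem 2** Consider a feed-forward network, with the concentrations of a set $S$ of species as outputs. If it is generically observable, then $S$ meets every terminal block. Conversely, it is generically observable if every terminal block contains a species of $S$ that either occurs in no reversible reaction, or occurs in one having a side with at most one species.

The proof uses a second extension property, which holds in arbitrary networks.

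**Proposition 3.1** Let $(O,\mathcal R)$ be a core, and let $r:b\to b'$ change a species of $O$. Let $N$ be the set of reactants of $r$ outside $O$, and suppose that none of them is a product of $r$. Suppose also that either all species of $N$ are fresh, or some fresh species of $N$ has coefficient one in $b$. Then $(O\cup N,\mathcal R\cup\{r\})$ is a core.

*Proof.* We may assume $N\neq\emptyset$. Let $I$ be the set of fresh species of $N$, and $W$ the set of the others.

*Step 1: scaling.* Put $x_I=\varepsilon\zeta$ and $x_W=w$, and give $r$ the rate constant $\kappa\varepsilon^{1-|b_I|}$. We obtain (2), with $\mu=-b_I$ and $\phi=\kappa u^{b_O}\zeta^{b_I}w^{b_W}$. Each $G_i$ is positive, since it is the rate at which $\mathcal R$ produces a species of $W$.

Let $\varepsilon=0$. Each $w_i(t)$ is its initial value plus a fixed strictly increasing function. Different initial values give linearly independent functions $1/w_i(t)$. Choosing the initial values one after another, we can therefore make the family $\{1/w_i(t)\}_{i\in W}$ linearly independent.

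Choose $\zeta_0$ with the numbers $\zeta_{0i}/b_i$ distinct, and let $s_1$ be the smallest. If $W\neq\emptyset$, arrange that $s_1$ belongs to a species with coefficient one. Put

$$A(s)=(\zeta_0-sb_I)^{b_I},\qquad A_\delta(s)=A(s)\sum_{i\in I}\frac{b_i\delta_i}{\zeta_{0i}-sb_i},\qquad a(t)=u(t)^{b_O}w(t)^{b_W}.$$

Then $\int_0^{e(t)}ds/A(s)=\kappa\int_0^ta$. Differentiation with respect to $(\zeta_0,w_0)$ gives

$$\eta_\delta=A(e)\Big[\kappa S_\delta(t)+\int_0^e\frac{A_\delta}{A^2}\,ds\Big],\qquad S_\delta(t)=\int_0^ta\sum_{i\in W}\frac{b_i\delta_i}{w_i}.\tag{9}$$

The map $\delta_W\mapsto S_\delta$ is injective.

*Step 2: the limit $\kappa\to\infty$.* Put $t=\tau/\kappa$ with $0\le\tau\le1$. Then $e$ converges uniformly to the solution $E$ of $E'=a(0)A(E)$, $E(0)=0$.

A finite-dimensional space of analytic functions has a basis with distinct orders of vanishing at $0$. After the change of time and multiplication by suitable constants, such a basis converges to distinct powers of $\tau$. Apply this both to $\mathcal V$ and to the space of the functions $S_\delta$.

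The rescaled basis of $\mathcal V$ converges to linearly independent polynomials. By (9), suitably rescaled functions $\eta_\delta$, for $\delta$ in a basis, converge to functions whose linear combinations have the form

$$\Psi(\tau)=A(E)\Big[\pi(\tau)+\int_0^E\frac{A_\delta}{A^2}\,ds\Big].$$

Here $\pi$ is a polynomial with $\pi(0)=0$, and $\pi=0$ if $W=\emptyset$. The combination is trivial exactly when $\pi=0$ and $\delta_I=0$.

Linear independence is an open condition. So Lemma 2.4 applies for large $\kappa$, provided that no nontrivial $\Psi$ is a polynomial.

*Step 3.* Suppose that $\Psi$ is a polynomial on $[0,1]$, and hence, by analyticity, on $[0,\infty)$. As $\tau\to\infty$ we have $E\to s_1$, and the convergence is exponential if $W\ne\emptyset$. So $A(E)\pi$ is bounded.

If $A$ vanishes to order $m$ at $s_1$, then $A_\delta/A^2$ has a pole of order at most $m+1$ there. So the other term of $\Psi$ is bounded too. Thus $\Psi\equiv\Psi(0)=0$.

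Dividing by $A(E)$ and differentiating, we get

$$\pi'(\tau)=-a(0)\sum_{i\in I}\frac{b_i\delta_i}{\zeta_{0i}-b_iE(\tau)}.$$

If $W=\emptyset$, the left side is zero. Otherwise the term belonging to $s_1$ must vanish, since it would grow exponentially. The right side is then bounded, so $\pi'$ is constant.

In either case the sum is a constant rational function of $E$. Its terms have distinct poles, so $\delta_I=0$, and then $\pi=0$. ∎

**Proof of Theorem 2:** The species of a terminal block influence no species outside it, which proves necessity.

For sufficiency, keep one sensor of the stated kind in each terminal block. Take it alone if it occurs in no reversible reaction, and otherwise take the core of Lemma 2.7. These subsystems are decoupled, so their union is a core $(O,\mathcal R)$. It has two properties, which every step below preserves:

- all products of $\mathcal R$ lie in $O$, so that all species outside $O$ are fresh;
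- every species of $O$ that occurs in a reversible reaction is active.

Consider the lowest block not contained in $O$. If it is disjoint from $O$, it is not terminal. Some irreversible reaction then has its reactants in this block and at least one product. All its products lie in lower blocks, hence in $O$, and Proposition 3.1 applies.

If the block meets $O$, then some reversible reaction, or the reactant set of some irreversible one, has species of the block both inside and outside $O$. Proposition 2.5 or Proposition 3.1 applies.

In each case $O$ grows, so it eventually contains all species. ∎

## 4 Some Examples

### 4.1 Networks for Which the Rule Holds

The network used as an illustration in [14] is

$$A+B+C\to D+F+J,\qquad D\rightleftharpoons E,\qquad H+I\rightleftharpoons G,\qquad J+K\to G+H.$$

It is feed-forward, with terminal blocks $\{F\}$, $\{D,E\}$ and $\{G,H,I\}$. By Theorem 2, any choice of one species from each is sufficient.

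The two extension properties also apply to many networks with feedback. The kinetic proofreading network studied in [5] is

$$X_1+X_2\rightleftharpoons X_3\to X_4\to X_1+X_2.$$

Detectability requires two outputs [5, Theorem 2], but any one species gives generic observability. For $X_1$, $X_2$ or $X_3$, start from the binding reaction and add $X_4\to X_1+X_2$. For $X_4$, add first $X_3\to X_4$ and then $X_1+X_2\to X_3$.

This example also shows that both restrictions in our conclusions are needed. A single output cannot separate the points of the two-dimensional set of equilibria. Moreover, interchanging $x_1$ and $x_2$ leaves $x_3(t)$ and $x_4(t)$ unchanged.

The MAP kinase cascade of Huang and Ferrell [8] has 22 species and seven conservation laws. It consists of ten steps $S+E\rightleftharpoons(SE)\to P+E$, with $(S,E,P)$ ranging over

$$(S_0,E_1,S_1),\ (S_1,E_2,S_0),\ (P_0,S_1,P_1),\ (P_1,S_1,P_2),\ (P_2,F,P_1),$$
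$$(P_1,F,P_0),\ (R_0,P_2,R_1),\ (R_1,P_2,R_2),\ (R_2,G,R_1),\ (R_1,G,R_0).$$

The binding reactions connect all species other than $S_0$, $E_1$ and $(S_0E_1)$.

- For a sensor among those 19 species, Theorem 1 gives a core containing all 19. Add $(S_0E_1)\to S_1+E_1$ and then $S_0+E_1\to(S_0E_1)$, using Proposition 3.1.
- For a sensor among the other three, start from their binding reaction. Add $(S_1E_2)\to S_0+E_2$ and then $S_1+E_2\to(S_1E_2)$, and continue with Proposition 2.5.

So any one of the 22 species is a sufficient sensor.

### 4.2 Networks for Which the Rule Fails

A masked species can be a bad sensor even when its reaction is not isolated. Consider

$$X_1+X_2\rightleftharpoons X_3+X_4,\qquad X_2\rightleftharpoons X_5,$$

with output $x_1$, and let $l,l'$ be the rate constants of the second reaction. Since $x_1+x_3$ and $x_1+x_4$ are conserved, (6) has a nonzero solution along every trajectory. Putting $\delta_1=0$ and $\delta_5=l\delta_2/l'$ gives a constant hidden variation.

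With irreversible reactions, even the number of sensors can be wrong. Consider the bimolecular, mass-conserving network

$$Z+A_j\xrightarrow{\,k_j\,}Y+B_j,\qquad Z+B_j\xrightarrow{\,l_j\,}Y+A_j,\qquad j=1,\dots,m.$$

It has no catalysts, and its only terminal component is $\{Y\}$. Let $\xi_Z=0$, let $\xi_Y$ be arbitrary, and put

$$\xi_{A_j}=c_j/k_j,\qquad \xi_{B_j}=c_j/l_j,\qquad\text{where }\sum_jc_j=0.$$

Both rates in the $j$th pair vary by $c_jx_Z$, so $Df(x)\xi=0$ for all $x$. These constant variations form a space of dimension $m$. At least $m$ species must therefore be measured, whereas the rule predicts one.

In all these failures there is a hidden variation that is constant in time. We do not know whether this is the only possible obstruction in networks without catalysts in which every species influences a sensor. In particular, the case of general weakly reversible networks remains open.

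## A Appendix

### A.1 Inputs That Leave No Trace in the Output

**Lemma A.1** If $u_0$ is regular and $v\neq0$, the space $\mathcal V$ defined by (3) is finite-dimensional.

*Proof.* Put $\Theta_0=H$ and $\Theta_{j+1}=\dot\Theta_j+\Theta_jJ$. Then $\Theta_j(0)=D(L_F^jh)(u_0)$. By regularity, there is a least $j$ with $\Theta_jv\not\equiv0$.

Differentiating $H\xi=0$ in (3) repeatedly gives $\Theta_j\xi=0$, and then

$$\Theta_{j+1}\xi+(\Theta_jv)\dot\eta=0.$$

On a subinterval where one coordinate of $\Theta_jv$ has no zero, this expresses $\dot\eta$ linearly in terms of $\xi$. There $(\xi,\eta)$ solves a fixed homogeneous linear system of dimension $|O|+1$. By analyticity, $\eta$ is determined by its restriction to the subinterval. ∎

### A.2 Moving Singularities

**Lemma A.2** Let $\mathcal V$ be a finite-dimensional space of analytic functions on $[0,T]$. Let $q>0$ be analytic on $[0,T]$ with $\dot q\ne0$, and let $K$ and $R_\delta$ be as in (4). For all but finitely many $\theta>0$, the following holds for every $\delta$: if $R_\delta(K^{-1}(\theta q))\in\mathcal V$, then $R_\delta$ is constant.

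*Proof.* Regard the elements of $\mathcal V$ as functions of $q$. Those that are algebraic form a subspace. Clearing denominators for a basis of this subspace, we find a nonzero polynomial $Q$ such that all its elements are integral over $\mathbb R[q,1/Q(q)]$.

Suppose that $R_\delta$ is not constant, so that it has a pole $s_0$ on the Riemann sphere. At $s=-\zeta_{0i}/\mu_i$ it takes the finite value $-\delta_i/\mu_i$. At $s=\infty$ it is finite unless $\sum_i\mu_i=0$. There are therefore only two possibilities:

- $s_0$ is a finite zero of $\sum_i\mu_i^2/(\zeta_{0i}+s\mu_i)$;
- $s_0=\infty$ and $\sum_i\mu_i=0$.

In both cases $K(s_0)$ is finite and nonzero. It belongs to a finite set $\Lambda\subset\mathbb C\setminus\{0\}$ that does not depend on $\delta$ or $\theta$.

If the algebraic function $R_\delta(K^{-1}(\theta q))$ lies in $\mathcal V$, it satisfies a monic equation with coefficients $c_j\in\mathbb R[q,1/Q(q)]$. Substituting $q=K(s)/\theta$ gives an identity of rational functions,

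$$R_\delta(s)^m+\sum_{j<m}c_j\big(K(s)/\theta\big)\,R_\delta(s)^j=0.$$

Since $R_\delta$ has a pole at $s_0$, so does one of the coefficients. Hence $Q(K(s_0)/\theta)=0$. Thus $\theta$ is the quotient of an element of $\Lambda$ by a nonzero root of $Q$, and there are only finitely many such quotients. ∎

## References

[1] M. T. Angulo, A. Aparicio and C. H. Moog, Structural accessibility and structural observability of nonlinear networked systems, arXiv:1812.04961.

[2] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, 2nd ed., Springer, 1988, Chapter 5.

[3] M. Banaji and C. Pantea, The inheritance of nondegenerate multistationarity in chemical reaction networks, *SIAM J. Appl. Math.* 78 (2018), 1105–1130.

[4] A. Biswas, G. Chaudhuri and M. Rathinam, Data assimilation for chemical reaction networks and population models via a tunable observer, arXiv:2607.25879.

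[5] M. Chaves and E. D. Sontag, State-estimators for chemical reaction networks of Feinberg-Horn-Jackson zero deficiency type, arXiv:math/0012130.

[6] R. Hermann and A. J. Krener, Nonlinear controllability and observability, *IEEE Trans. Automat. Control* 22 (1977), 728–740.

[7] F. Horn and R. Jackson, General mass action kinetics, *Arch. Rational Mech. Anal.* 47 (1972), 81–116.

[8] C.-Y. F. Huang and J. E. Ferrell, Ultrasensitivity in the mitogen-activated protein kinase cascade, *Proc. Natl. Acad. Sci. USA* 93 (1996), 10078–10083.

[9] A. Isidori, *Nonlinear Control Systems*, 3rd ed., Springer, 1995.

[10] G. Jeronimo, M. Pérez Millán and P. Solernó, Identifiability from a few species for a class of biochemical reaction networks, arXiv:1811.08336.

[11] R. Joly, Observation and inverse problems in coupled cell networks, arXiv:1103.1720.

[12] C.-T. Lin, Structural controllability, *IEEE Trans. Automat. Control* 19 (1974), 201–208.

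[13] Y.-Y. Liu and A.-L. Barabási, Control principles of complex networks, arXiv:1508.05384.

[14] Y.-Y. Liu, J.-J. Slotine and A.-L. Barabási, Observability of complex systems, *Proc. Natl. Acad. Sci. USA* 110 (2013), 2460–2465.

[15] A. Sedoglavic, A probabilistic algorithm to test local algebraic observability in polynomial time, *J. Symbolic Comput.* 33 (2002), 735–755.
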